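\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\h}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\ka}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mlt}{\operatorname{Mult}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Universal Pick spaces of Dirichlet series:\\ a proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McCarthy and Shalit found complete Pick spaces of Dirichlet series that are carried onto the Drury--Arveson space $H^2_\infty$ by a unitary that respects products. We give a short proof of their theorem that needs no approximation argument and no fact about Dirichlet series. The projection onto the functions that vanish on the embedded half plane commutes with a group of rotations, and this forces it to annihilate every monomial. Applied to the square of the Drury--Arveson kernel, this observation gives all parts of the theorem at once.
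\end{abstract}

\section{Introduction}

Let $\B_\infty$ be the open unit ball of $\ell^2$. The {\em Drury--Arveson space} $H^2_\infty$ is the Hilbert function space on $\B_\infty$ with kernel
\[
\ka(z,w) = \frac{1}{1-\la z,w\ra},
\]
and we write $\M_\infty$ for its multiplier algebra. By a theorem of Agler and McCarthy \cite{am}, the multiplier algebra of every separable irreducible complete Pick space is a quotient of $\M_\infty$.

Following \cite{ms}, call a unitary $U:\h_1\to\h_2$ between Hilbert function spaces {\em multiplicative} if, for $\varphi_1,\varphi_2\in\h_1$, the product $\varphi_1\varphi_2$ is in $\h_1$ exactly when $(U\varphi_1)(U\varphi_2)$ is in $\h_2$, and in that case $U(\varphi_1\varphi_2)=(U\varphi_1)(U\varphi_2)$. If such a unitary exists, the spaces are {\em weakly isomorphic}.

McCarthy and Shalit \cite[Theorem 31]{ms} showed that pulling $\ka$ back along a suitable curve $f$, defined on a half plane, produces a space of Dirichlet series that is weakly isomorphic to $H^2_\infty$. Its multiplier algebra therefore has the same universal property as $\M_\infty$. We restate their result as Theorem~\ref{main}. The difficulty is to show that the curve is a set of uniqueness, both for $H^2_\infty$ and for the functions
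\begin{equation}\label{prod}
g_1g_2-h, \qquad g_1,g_2,h\in H^2_\infty,
\end{equation}
which need not belong to $H^2_\infty$.

The original proof \cite[Lemmas 32 and 34]{ms} extracts a Lipschitz estimate from the two-point Pick matrix, truncates to finitely many variables, applies Kronecker's theorem and the maximum principle, and then removes the truncation. The closest work to ours, and the shortest earlier argument we know, is that of Ahmed, Das and Sahu \cite{ads}. They deduce from the uniqueness theorem for Dirichlet series that the curve is a set of uniqueness for multipliers. To go from that statement to \eqref{prod} takes a second step. One can multiply out the series and repeat the argument, or one can clear denominators, using the theorem of \cite{ahmr} that functions in $H^2_\infty$ are quotients of multipliers.

In this note everything follows from one short lemma (Lemma~\ref{key}), whose content is that eigenvectors of a unitary with different eigenvalues are orthogonal. We do not expand functions along the curve, so there are no Dirichlet series to rearrange or multiply, and no uniqueness theorem is invoked. Nor do we use the Pick property or the theory of multiplier varieties. In Section~\ref{other} the same argument handles arbitrary frequencies.

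The tools are classical. Like the earlier proofs, ours rests on Bohr's idea \cite{bohr} of treating the functions $p^{-s}$, for $p$ prime, as independent variables, so that vertical translations become rotations; see \cite{hls}, and see \cite{olsen} for the Drury--Arveson space in this setting. The description of products of kernels is due to Aronszajn \cite{aron}. The eigenvector argument is the familiar one which shows that torus-invariant subspaces are spanned by monomials. Our contribution is the observation that this argument, applied to the kernel $\ka^2$, proves the whole theorem.

\section{Where do products live?}\label{products}

Let $\h(K)$ denote the Hilbert function space with kernel $K$ on a set $X$, and put $K_x=K(\cdot,x)$. We recall one standard fact.

\begin{lemma}\label{gram}
Suppose that $K(x,y)=\la v_y,v_x\ra$ for vectors $v_x$ in a Hilbert space $E$. Then $K_x\mapsto v_x$ extends to an isometry $J:\h(K)\to E$. Its adjoint maps $E$ onto $\h(K)$, and $(J^*e)(x)=\la e,v_x\ra$.
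\end{lemma}
\bp
The families $K_x$ and $v_x$ have the same inner products, so $J$ exists and $J^*J=I$. Moreover $(J^*e)(x)=\la J^*e,K_x\ra=\la e,v_x\ra$.
\ep

In particular, if a bijection $R$ of $X$ satisfies $K(Rx,Ry)=K(x,y)$, then $F\mapsto F\circ R$ is unitary on $\h(K)$: take $v_x=K_{Rx}$.

Multi-indices $\mu=(\mu_1,\mu_2,\ldots)$ will always be finitely supported, and $z^\mu=\prod_j z_j^{\mu_j}$. We shall work in the space
\[
\F=\h(\ka^2), \qquad \ka^2(z,w)=\frac{1}{(1-\la z,w\ra)^2}.
\]

\begin{prop}\label{square}
The space $\F$ contains $H^2_\infty$ and every function of the form \eqref{prod}. The monomials belong to $\F$ and span a dense subspace.
\end{prop}
\bp
Lemma~\ref{gram} with $v_z=\ka_z\otimes\ka_z\in H^2_\infty\otimes H^2_\infty$ gives $g_1g_2=J^*(g_1\otimes g_2)\in\F$. Since $1=\ka_0\in H^2_\infty$, also $h=h\cdot1\in\F$.

By the binomial and multinomial theorems,
\[
\ka^2(z,w)=\sum_\mu c_\mu z^\mu\overline{w^\mu},
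\qquad c_\mu=\frac{(|\mu|+1)!}{\mu!}>0 .
\]
So Lemma~\ref{gram} also applies to the square-summable families $v_z=(\sqrt{c_\mu}\,\overline{z^\mu})_\mu$. The resulting bounded surjection $J^*$ sends the standard basis vectors to the functions $\sqrt{c_\mu}\,z^\mu$, which proves the second assertion.
\ep

\section{The universal space}\label{universal}

Let $p=(p_1,p_2,\ldots)$ list the primes, and let $b_j>0$ satisfy $\sum_j b_j^2=1$. On the half plane $\bH_0=\{s:\operatorname{Re}s>0\}$ define
\[
f(s)=(b_1p_1^{-s},\,b_2p_2^{-s},\ldots)\in\B_\infty ,
\]
and let $\h$ be the Hilbert function space with kernel
\[
k(s,u)=\ka(f(s),f(u))=\frac{1}{1-\sum_j b_j^2\,p_j^{-s-\bar u}} .
\]
Let $V$ be the {\em multiplier closure} of $f(\bH_0)$, that is, the common zero set in $\B_\infty$ of all multipliers that vanish on $f(\bH_0)$. Let $\K_V$ be the closed span of $\{\ka_w:w\in V\}$, viewed as a space of functions on $V$.

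\begin{theorem}\label{main}
{\rm (McCarthy--Shalit)} We have $V=\B_\infty$, and $k_s\mapsto\ka_{f(s)}$ extends to a multiplicative unitary $U$ of $\h$ onto $\K_V=H^2_\infty$. Hence $\h$ and $H^2_\infty$ are weakly isomorphic, and $U\mlt(\h)U^*=\M_\infty$.
\end{theorem}

The proof rests on a single lemma.

\begin{lemma}\label{key}
If $F\in\F$ and $F\circ f=0$, then $F=0$.
\end{lemma}
\bp
Let $P$ be the orthogonal projection of $\F$ onto the closed subspace $\N=\{F\in\F:F\circ f=0\}$. For real $t$, the rotation $R_tz=(p_j^{-it}z_j)_j$ preserves $\ka^2$, so $W_tF=F\circ R_t$ is unitary on $\F$. Since $R_tf(s)=f(s+it)$, we have $W_t\N=\N$, and so $P$ commutes with $W_t$. Thus, for all $t$,
\begin{equation}\label{eigen}
W_tz^\mu=(p^\mu)^{-it}z^\mu
\qquad\text{and}\qquad
W_tPz^\mu=(p^\mu)^{-it}Pz^\mu .
\end{equation}
If $\nu\neq\mu$, then $p^\nu\ne p^\mu$ by unique factorization, so $(p^\nu)^{-it}\neq(p^\mu)^{-it}$ for some $t$. By \eqref{eigen}, both $z^\mu$ and $Pz^\mu$ are then orthogonal to $z^\nu$. Therefore the monomials, whose span is dense, form an orthogonal basis of $\F$, and $Pz^\mu$ is a scalar multiple of $z^\mu$. But $Pz^\mu$ vanishes at $f(1)$ and $z^\mu$ does not. So $Pz^\mu=0$ for every $\mu$, and $P=0$.
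\ep

\noindent{\sc Proof of Theorem \ref{main}: }
By Lemma~\ref{gram}, $U$ is an isometry of $\h$ into $H^2_\infty$, and $U^*g=g\circ f$. As $H^2_\infty\subseteq\F$, Lemma~\ref{key} says that $U^*$ is injective, so $U$ is unitary. As $\M_\infty\subseteq H^2_\infty$, it also says that no nonzero multiplier vanishes on $f(\bH_0)$. So $V=\B_\infty$ and $\K_V=H^2_\infty$.

Let $\varphi_1,\varphi_2,\psi\in\h$. The function $F=(U\varphi_1)(U\varphi_2)-U\psi$ is in $\F$ by Proposition~\ref{square}, and $F\circ f=\varphi_1\varphi_2-\psi$. By Lemma~\ref{key},
\[
\varphi_1\varphi_2=\psi
\quad\Longleftrightarrow\quad
(U\varphi_1)(U\varphi_2)=U\psi .
\]
Since $U$ is onto, this is the statement that $U$ is multiplicative.

Both spaces contain the constant function $1$, because $U^*1=1$. So in each space the multipliers are those elements whose product with every element stays in the space. Hence $U$ maps $\mlt(\h)$ onto $\M_\infty$, and the multiplication operators satisfy $UM_\varphi U^*=M_{U\varphi}$.
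\ep

\section{What happens for other frequencies?}\label{other}

The primes were used only to make the joint eigenspaces in \eqref{eigen} one-dimensional. Without that property, the argument still determines $V$.

Let $d\in\{1,2,\ldots,\infty\}$, let $\B_d$ be the unit ball in dimension $d$, and let $H^2_d$ be the space on $\B_d$ with kernel $\ka$. Take $d$-tuples of real numbers $b_j>0$ and $n_j\geq1$ such that $f(s)=(b_jn_j^{-s})_j$ lies in $\B_d$ for all $s\in\bH_0$. Define $\F$, $k$, $\h$, $V$ and $\K_V$ as before, with $\B_d$ in place of $\B_\infty$. Section~\ref{products} applies without change. Put
\[
Z=\{w\in\B_d : b^\nu w^\mu=b^\mu w^\nu \text{ whenever } n^\mu=n^\nu\}.
\]

\begin{theorem}\label{general}
We have $V=Z$, and $k_s\mapsto\ka_{f(s)}$ extends to a multiplicative unitary $U$ of $\h$ onto $\K_V$, with $U\mlt(\h)U^*=\mlt(\K_V)$. Moreover, $V=\B_d$ if and only if the numbers $\log n_j$ are linearly independent over $\mathbb Q$, and then $\K_V=H^2_d$.
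\end{theorem}
\bp
We claim that every $F\in\F$ with $F\circ f=0$ vanishes on $Z$. Define $\N$, $P$ and $W_t$ as in Lemma~\ref{key}, with $n$ in place of $p$. Let $\F_r$ be the closed span of the monomials $z^\nu$ with $n^\nu=r$. As before, \eqref{eigen} shows that $\F$ is the orthogonal sum of the spaces $\F_r$, and that $Pz^\mu\in\F_r$ for $r=n^\mu$. Fix $w\in Z$. The identity
\[
f(1)^\mu\,G(w)=w^\mu\,G(f(1))
\]
holds for $G=z^\nu$ when $n^\nu=r$, by the definition of $Z$. So it holds for all $G\in\F_r$. Taking $G=Pz^\mu$ gives $(Pz^\mu)(w)=0$. The functions $Pz^\mu$ span a dense subspace of $\N$, and the claim follows.

Applied to multipliers, the claim gives $Z\subseteq V$. The polynomials that define $Z$ are multipliers and vanish on $f(\bH_0)$, so $V\subseteq Z$. By Lemma~\ref{gram}, $U$ is an isometry of $\h$ into $\K_V$ with $U^*g=g\circ f$. The assertions about $U$ now follow as in the proof of Theorem~\ref{main}, with the claim in place of Lemma~\ref{key} and with equalities of functions read on $V$.

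Finally, $Z=\B_d$ exactly when $n^\mu=n^\nu$ forces $\mu=\nu$. This is rational independence of the numbers $\log n_j$.
\ep

\begin{remark}
{\rm For integers $n_j$, the last sentence of Theorem~\ref{general}, together with the resulting weak isomorphism, is \cite[Theorem 41]{ms}. For distinct integers $n_j\geq 2$ with dependent logarithms, $V$ was determined in \cite[Theorem A]{ads}, where it is shown that the binomials coming from minimal relations already suffice. The argument above does not require the $n_j$ to be integers, or the set of products $n^\mu$ to be discrete.}
\end{remark}

\end{document}
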